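# Extensions of standard modules for affine Temperley–Lieb algebras via Jordan normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann and Green classified the extensions between simple standard modules of the affine Temperley–Lieb diagram algebra $D_n$. We give a short proof by linear algebra. An invertible Gram matrix splits a module in two, and Jordan normal form decomposes one of the pieces. The argument proves all three theorems of their paper, and removes the vanishing and semisimplicity hypotheses from two of them.

## 1. Introduction

Let $K$ be an algebraically closed field, let $\delta\in K^\times$, and let $n\ge 3$. Let $A=D_n$ be the algebra of Temperley–Lieb diagrams on a cylinder with loop value $\delta$ [FG, G]. Write $u$ for the one-step rotation, and $I_t$ for the ideal spanned by the diagrams with at most $t$ through-strings. For $q\in K^\times$ put
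$$D_n(q)=A/\big(\langle u^n-q\rangle+I_0\big).$$

A *weight* is a pair $\lambda=(t,\alpha)$ with $0\le t\le n$, $t\equiv n \pmod 2$ and $\alpha\in K$, where $\alpha\neq0$ if $t>0$. Each weight has a *standard module* $W(\lambda)$, in which the one-step rotation of the $t$ through-strings is replaced by the scalar $\alpha$. (For $t=0$, a non-contractible loop plays the role of the rotation.) Using a Jordan block of size $k$ instead of the scalar gives a module $W_k(\lambda)$. Precise definitions are in §2. The standard modules of $D_n(q)$ are those with $t>0$ and $\alpha^t=q$.

### Known results

Erdmann and Green [EG] prove the following three theorems.

* **Theorem 3.4.2.** Let $M$ and $M'$ be simple standard modules of $D_n(q)$ and $D_n(q')$. If $\operatorname{Ext}^1_{D_n(q)}(M,M)=0$, then $\operatorname{Ext}^1_A(M,M)=K$. If $M\not\cong M'$, and either $q\ne q'$, or $q=q'$ and $\operatorname{Ext}^1_{D_n(q)}(M,M')=0$, then $\operatorname{Ext}^1_A(M,M')=0$.
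* **Theorem 3.5.2.** Let $N$ be a finite-dimensional indecomposable $A$-module, filtered by simple standard modules, on which $u^n-q$ is nilpotent. If $D_n(q)$ is semisimple, then $N$ is uniserial and its composition factors are all isomorphic.
* **Theorem 6.3.1.** This is part (c) below in the case $t\le s$.

### The result

**Theorem.**

**(a)** *Every finite-dimensional $A$-module filtered by simple standard modules is a direct sum of modules $W_k(\lambda)$ with $W(\lambda)$ simple. Each such $W_k(\lambda)$ is uniserial, with $k$ composition factors, all isomorphic to $W(\lambda)$.*

**(b)** *Let $\lambda=(t,\alpha)$ and $\mu=(s,\beta)$ be weights. Suppose that $W(\mu)$ is simple or that $t\le s$. Then*
$$\operatorname{Ext}^1_A(W(\lambda),W(\mu))\cong\begin{cases}K&\text{if }\lambda=\mu,\\ 0&\text{otherwise.}\end{cases}$$

**(c)** *In (b), suppose also that both modules are $D_n(q)$-modules. Then*
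$$\operatorname{Ext}^1_{D_n(q)}(W(\lambda),W(\mu))\cong\begin{cases}K&\text{if $\lambda=\mu$ and $X^t-q$ is inseparable,}\\ 0&\text{otherwise.}\end{cases}$$

Parts (a), (b) and (c) contain Theorems 3.5.2, 3.4.2 and 6.3.1 respectively. Parts (a) and (b) need no hypothesis on $D_n(q)$, and they allow $t=0$. This is a real gain: by (c), the first hypothesis of Theorem 3.4.2 fails whenever $\operatorname{char}K$ divides $t$. The completion in [EG, §4] is a separate construction, which we do not discuss.

### What is new, and what is borrowed

The main contribution is the proof. The only earlier proof I know is that of [EG]. It treats the extensions that factor through $D_n(q)$ separately from those that do not. It uses a block decomposition, the cellular structure of $D_n(q)$, the theory of idempotent cell ideals, an explicit decomposition of each layer into indecomposable projectives, and a Morita equivalence with a product of uniserial algebras.

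The later theory of affine cellular algebras, due to Koenig and Xi [KX], suggests a homological route. One would handle $t\le s$ by a projective resolution over $A/I_{t-2}$. One would then still need a duality for $t>s$, and a structure theorem for finite-dimensional algebras to pass from (b) to (a).

Here one elementary splitting lemma replaces all of these tools. It decomposes the modules directly, before any Ext group is computed.

The ingredients have the following sources.

* The rectangular diagrams of §2 are those of Graham and Lehrer [GL]. Their factorisation underlies the cell structures in [G] and [KX].
* The modules $W_k(\lambda)$, and the use of $I_t^2=I_t$, come from [EG].
* The functor $N\mapsto eN$ is classical [JG, §6.2].
* The idea that an invertible Gram matrix forces a splitting goes back at least to Brown [B]. Carvalho, Koenig, Lomp and Shalile [CKLS, §3] show that an affine cell ideal is a direct factor when its Gram determinant is a unit. Our lemma is a version for a single module, on which the determinant need only act invertibly.

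The proof of the Theorem does not rely on any result from these papers.

## 2. Diagrams and standard modules

An *$(l,m)$-diagram* lies on a cylinder with $l$ marked points on the top circle and $m$ on the bottom circle. It consists of disjoint curves joining the points in pairs, together with finitely many non-contractible loops, up to isotopy. To multiply two diagrams, put the first on top of the second and replace each contractible loop by the scalar $\delta$. The $(n,n)$-diagrams form a basis of $A$.

The *rank* of a diagram is its number of through-strings. The rank of a product is at most the rank of either factor.

Fix $t$ with $0\le t\le n$ and $t\equiv n\pmod 2$. All the notation that follows depends on $t$.

* If $t>0$, let $x$ be the $(t,t)$-diagram that rotates by one step in the direction of $u$, and put $R=K[x,x^{-1}]$.
* If $t=0$, let $x$ be a single non-contractible loop, and put $R=K[x]$.

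The arcs with both ends on the top circle form the *top pattern* of a diagram. There are finitely many top patterns on $n$ points, since such an arc makes less than one full turn. For each top pattern with $(n-t)/2$ arcs, choose a loopless $(n,t)$-diagram of rank $t$ having that pattern. Call these $a_1,\dots,a_d$. Let $b_i$ be the top-to-bottom reflection of $a_i$, multiplied by $\delta^{-(n-t)/2}$.

We use three facts about diagrams.

**(D1)** *The diagrams of rank $t$ and of shapes $(t,t)$, $(n,t)$, $(n,n)$ are, respectively and without repetition, the $x^k$, the $a_ix^k$, and (up to nonzero scalars) the $a_ix^kb_j$. Here $x^k$ runs over the monomials of $R$.*

Indeed, fix the top and bottom arcs. If $t>0$, there are no loops. In the universal cover, the through-strings form an order-preserving bijection between the remaining top and bottom points, and such a bijection is unique up to a shift. If $t=0$, only the number of loops remains to be chosen.

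**(D2)** *$b_ia_i=1$ for every $i$.*

Each arc closes up with its reflection into a contractible loop, and each through-string is undone by its reflection.

**(D3)** *$u^np=px^t$ for every $(n,t)$-diagram $p$.*

Both sides are obtained from $p$ by one full twist of the cylinder.

Let $P$ be the span of the $(n,t)$-diagrams, modulo those of rank less than $t$. It is an $(A,R)$-bimodule. By (D1), it is free over $R$ with basis $a_1,\dots,a_d$. Hence
$$\Delta(V)=P\otimes_RV=\bigoplus_i a_i\otimes V$$
defines an exact functor from $R$-modules to $A$-modules killed by $I_{t-2}$. Write $K_\alpha=R/(x-\alpha)$, and define
$$W(t,\alpha)=\Delta(K_\alpha),\qquad W_k(t,\alpha)=\Delta\big(R/(x-\alpha)^k\big).$$

This agrees with the definition of standard modules in [EG]. The map $p\mapsto pb_1$ identifies $P$ with the span, in $I_t/I_{t-2}$, of the diagrams with one fixed bottom pattern. Multiplication by $x$ raises the winding number by one, or adds a loop if $t=0$. The cell modules of [EG] are then the subquotients $Pf/Pf(x-\alpha)$ for certain nonzero polynomials $f$. These are isomorphic to $W(t,\alpha)$ because $P$ is free.

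Define the *Gram matrix* $G=G(x)\in\operatorname{Mat}_d(R)$ by
$$b_ja_i\equiv G_{ji}\quad\text{modulo diagrams of rank less than }t.$$
Then $G_{11}=1$, and for $f\in R$ the action on $\Delta(V)$ satisfies
$$(a_ifb_j)\sum_l a_l\otimes v_l=a_i\otimes f\sum_lG_{jl}v_l.\tag{1}$$
By (D2) we also have
$$a_ifb_j=(a_ifb_1)(a_1b_j).\tag{2}$$

Put $e=a_1b_1\in I_t$. By (D2), the map $f\mapsto a_1fb_1$ is multiplicative, and it sends $1$ to $e$. So $e$ is an idempotent, and for every $A$-module $N$ the space $eN$ is an $R$-module via
$$f\cdot v=(a_1fb_1)v.$$
The functor $N\mapsto eN$ is exact and $K$-linear.

We record three consequences.

**(C1)** *$e\Delta(V)=a_1\otimes V\cong V$ as $R$-modules, and $eW(s,\beta)=0$ for $s>t$.*

The first claim follows from (1) and $G_{11}=1$. The second holds because $e\in I_t\subseteq I_{s-2}$.

**(C2)** *If $I_t$ kills a submodule $L\subseteq N$ and the quotient $N/L$, then it kills $N$.*

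Applying (D1) and (2) in each rank at most $t$ gives $I_t=I_t^2$. Hence $I_tN=I_t(I_tN)\subseteq I_tL=0$.

**(C3)** *If $W(t,\alpha)$ is simple, then $\det G(\alpha)\ne0$.*

The vectors killed by $I_t$ form a submodule. It does not contain $a_1\otimes1$, so it is zero. By (1), it contains $\sum_l a_l\otimes c_l$ for every $c\in\ker G(\alpha)$.

## 3. The splitting lemma

**Lemma.** *Let $N$ be an $A$-module with $I_{t-2}N=0$, and put $V=eN$. Then*
$$\varphi:\Delta(V)\to N,\qquad p\otimes v\mapsto(pb_1)v,$$
*is an $A$-homomorphism. If $\det G$ acts bijectively on $V$, then $\varphi$ is injective and its image is a direct summand of $N$.*

*Proof.* If $p$ has rank less than $t$, then $pb_1\in I_{t-2}$ kills $N$. Also $pfb_1=(pb_1)(a_1fb_1)$ for $f\in R$. So $\varphi$ is well defined, and it is clearly $A$-linear.

Since $ea_1=a_1$, there is a linear map
$$\psi:N\to V^d,\qquad z\mapsto\big((a_1b_j)z\big)_{j=1}^d.$$
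By (D1) and (2), its kernel is $\{z\in N: I_tz=0\}$, which is an $A$-submodule. Moreover,
$$\psi\varphi\Big(\sum_ia_i\otimes v_i\Big)=\Big(\sum_i(a_1b_ja_ib_1)v_i\Big)_j=\Big(\sum_iG_{ji}\cdot v_i\Big)_j.$$
Thus $\psi\varphi$ is the matrix $G$ acting on $V^d$. If $\det G$ acts bijectively on $V$, then $\psi\varphi$ is bijective by Cramer's rule. In that case $\varphi$ is injective and $N=\operatorname{im}\varphi\oplus\ker\psi$. ∎

## 4. Proof of the Theorem

### Part (a)

Let $N\neq0$ be filtered by simple standard modules. Let $t$ be least such that some $W(t,\alpha)$ occurs in the filtration. By (C2), $I_{t-2}N=0$.

By (C1), the space $V=eN$ is nonzero, and the eigenvalues of $x$ on $V$ are the $\alpha$ for which $W(t,\alpha)$ occurs. By (C3), $\det G(x)$ vanishes at none of them, so it acts bijectively on $V$. The Lemma gives
$$N\cong\Delta(V)\oplus N'.$$
The Jordan normal form of $x$ on $V$ expresses $\Delta(V)$ as a direct sum of modules $W_k(t,\alpha)$ with $W(t,\alpha)$ simple. The complement $N'$ also has only standard composition factors, so it decomposes by induction on dimension.

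Now let $N=W_k(t,\alpha)$ with $W(t,\alpha)$ simple. Since $\Delta$ is exact, $N$ has $k$ composition factors, all isomorphic to $W(t,\alpha)$. None of them is killed by $e$. For any submodule $L\subseteq N$, the quotient $L/AeL$ is killed by $e$, and therefore $L=AeL$. The spaces $eL$ are $R$-submodules of $eN\cong R/(x-\alpha)^k$, so they form a chain. Hence the submodules $L$ form a chain too.

### Part (b)

Consider an extension
$$0\to W(\mu)\to N\xrightarrow{\ \pi\ }W(\lambda)\to0.\tag{3}$$

*Case $s<t$.* Here $W(\mu)$ is simple by hypothesis, and we use the notation of §2 in rank $s$. By (C1)–(C3), we have $I_{s-2}N=0$, $eN=eW(\mu)\cong K_\beta$ and $\det G(\beta)\ne0$. By the Lemma, $\operatorname{im}\varphi$ is a nonzero direct summand of $N$. It lies in $AeN\subseteq W(\mu)$, so it equals $W(\mu)$. Thus (3) splits.

*Case $t\le s$.* We use the notation of §2 in rank $t$. By (C2), $I_{t-2}N=0$. Applying the exact functor $N\mapsto eN$ to extensions gives a linear map
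$$\operatorname{Ext}^1_A(W(\lambda),W(\mu))\longrightarrow\operatorname{Ext}^1_R(K_\alpha,eW(\mu))\cong eW(\mu)/(x-\alpha)eW(\mu).\tag{4}$$

This map is injective. Indeed, suppose that (3) splits after applying $e$. Then there is $v\in eN$ with $x\cdot v=\alpha v$ and $\pi(v)=a_1\otimes1$. The homomorphism $p\otimes 1\mapsto\varphi(p\otimes v)$ is a section of $\pi$, because
$$\pi\big((pb_1)v\big)=pb_1a_1\otimes1=p\otimes1.$$

By (C1), the target of (4) is $0$ if $\lambda\ne\mu$, and is $K$ if $\lambda=\mu$. In the latter case, (4) sends the self-extension $W_2(\lambda)$ to the non-split Jordan block $R/(x-\alpha)^2$. So (4) is also surjective.

### Part (c)

Since $D_n(q)$ is a quotient of $A$, the group $\operatorname{Ext}^1_{D_n(q)}$ consists of the classes in $\operatorname{Ext}^1_A$ whose middle term is a $D_n(q)$-module. By (b), it is zero unless $\lambda=\mu$. If $\lambda=\mu$, it is $K$ or $0$ according as $W_2(\lambda)$ is or is not a $D_n(q)$-module.

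The ideal $I_0$ kills $W_2(\lambda)$, because $t>0$. By (D3), $u^n-q$ kills $W_2(\lambda)$ exactly when $(x-\alpha)^2$ divides $x^t-q$. As $\alpha^t=q\ne0$, this happens exactly when $t=0$ in $K$, that is, when $X^t-q$ is inseparable. ∎

## 5. The related algebras

Erdmann and Green also give versions of their results for some related algebras. These follow in the same way. Nothing in this section is needed for the Theorem.

**Rank zero.** Let $n$ be even, take $t=0$, and let $J=(f)$ be a nonzero ideal of $K[x]$. The algebra $D_n[J]$ is the quotient of $A$ by $u^n-1$ and by the elements $a_igb_j$ with $g\in J$. By (D3) and (1), $W_2(0,\alpha)$ is a $D_n[J]$-module exactly when $(x-\alpha)^2$ divides $f$.

As in the proof of (c), for standard modules of $D_n[J]$ the group $\operatorname{Ext}^1_{D_n[J]}(W(0,\alpha),W(\mu))$ is therefore $K$ if $\mu=(0,\alpha)$ and $\alpha$ is a multiple root of $f$. Otherwise it is zero. This is [EG, Lemma 7.2.7].

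**The even subalgebras.** Call a diagram *even* if it crosses the seam of the cylinder an even number of times. Parity is additive under multiplication, and $x$ is odd. The even diagrams span a subalgebra $O_n$ of $A$. The identity and the even diagrams of rank less than $n$ span the algebra $TL(\widehat A_{n-1})$; see [FG] or [G, Proposition 2.2.3]. Let $B$ be either subalgebra, and use the ideals $I_t\cap B$.

For $t>0$, make every $a_i$ even, replacing it by $a_ix$ if necessary. Then (D1) and (D2) hold for even diagrams, with $y=x^2$ in place of $x$ and $R=K[y,y^{-1}]$. The ideal $I_0\cap B$ is also idempotent, since $a_ifb_j=(a_ifb_j)(a_jb_j)$ and $a_jb_j$ is even.

The proofs of (a) and (b) therefore apply to $B$ for weights of positive rank, with $P$ replaced by its even part $P^{\mathrm{ev}}$. The one change is for $B=TL(\widehat A_{n-1})$ and $t=n$, where $R=P^{\mathrm{ev}}=K$. There the only standard module is the trivial module, only $k=1$ occurs, and the target of (4) is zero.

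Finally, let $\mathfrak a=B\cap(\langle u^n-q\rangle+I_0)$, and exclude the case just mentioned. The ideal $(x^t-q)K[x^{\pm1}]\cap K[y^{\pm1}]$ is generated by
$$h=y^{t/2}-q\quad(n\text{ even}),\qquad h=y^t-q^2\quad(n\text{ odd}).$$
By (D3), $\mathfrak aP^{\mathrm{ev}}\subseteq P^{\mathrm{ev}}h$ and $a_1hb_1\in\mathfrak a$. So $\mathfrak a$ kills $\Delta(V)$ exactly when $h$ kills $V$. Hence (c) holds for $B/\mathfrak a$ with $h$ in place of $X^t-q$. This gives [EG, 6.3.4 and Lemma 6.4.1].
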